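# Finite-time collapse and a sharp crossover time for wave-packets in the nonlinear Hatano–Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonreciprocal amplification and a cubic nonlinearity of either sign make wave-packets collapse in finite time. In the continuum Hatano–Nelson equation, no nonzero localized solution exists for all positive times, however weak the nonlinearity. On the lattice, the amplitude of a wide Gaussian packet exceeds every multiple of its initial value within a time proportional to its width. For width $\sigma_0$, nonreciprocity $b$ and weak nonlinearity $\alpha$, this time is $(\sigma_0/b)\,[\sqrt{2L}+O(\ln L/\sqrt L)]$, with $L=\ln(b/|\alpha|)$. The packet follows the linear theory up to a time with the same asymptotic form. The crossover is therefore sharp, and it involves neither the lattice size nor the eigenfrequency spacing. The proofs rest on an exact identity for exponentially weighted norms, which also gives the nonlinear wave-packet acceleration without any ansatz.

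## I. Introduction

The Hatano–Nelson (HN) chain [1] is the simplest lattice with asymmetric couplings, and its linear dynamics is well understood. A packet launched in the bulk is amplified and accelerates in the favored direction [2,3]. In some settings its center also jumps [4].

Amplification eventually makes any nonlinearity important. Nonlinear HN dynamics has been studied for single-site excitations [5], on rings, where modulational instability can block the growth [6], and with disorder [7]. The work closest to ours is that of Many Manda and Achilleos [8]. They identified nonlinear-skin, wave-mixing and self-trapping regimes for Gaussian packets, and estimated the two crossover times as

$$
T_{\rm mix}^2\sim\frac{2\sigma_0^2}{b^2}\ln\frac{4\sqrt2\,\sigma_0D}{\alpha N},\qquad
T_{\rm trap}^2\sim\frac{2\sigma_0^2}{b^2}\ln\frac{4\sqrt2\,\sigma_0D}{\alpha}. \tag{1}
$$

Here $N$ is the lattice size and $D$ is the dispersion coefficient. They also obtained the nonlinear acceleration from a Gaussian ansatz.

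Those authors describe Eq. (1) as qualitative. It assumes that the nonlinear frequency shift follows the linear amplification law, $\nu\sim\alpha\sigma_0^{-1}\exp(b^2t^2/2\sigma_0^2)$, and its first formula loses its meaning as $N\to\infty$. Several questions remain. How long does the linear-like regime last on an infinite lattice? Is the crossover sharp? Does the assumed amplification law survive it?

In this paper we answer these questions for wide packets and both signs of $\alpha$. The leading factor $\sqrt{2\ln(1/|\alpha|)}$ of Eq. (1) is correct, and we prove it with two-sided bounds. The assumed amplification law fails, because the nonlinearity feeds back on the gain and produces a collapse at a finite rescaled time. This collapse differs from the power blowup of Ref. [9], which is caused by an inhomogeneous gauge potential and occurs already in the linear equation.

We use several known tools. Logarithmic convexity goes back to Agmon and Nirenberg [10]. It was developed for weighted Schrödinger norms in Ref. [11], and on lattices in Refs. [12,13]. We also use a virial computation [14], a doubling argument of the kind in Ref. [15], and analytic norms of shrinking radius [16]. The new step is to show that the nonlinear term strengthens the convexity enough to force a collapse.

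Section II sets up the model and Sec. III states the results. Section IV derives the exact properties of the propagation, Sec. V obtains the time scales from them, and Sec. VI concludes. The appendices treat the continuum limit and regularity.

## II. Model

We consider the infinite chain and the Gaussian packet of Ref. [8],

$$
-i\dot y_n=gy_{n-1}+y_{n+1}+\alpha|y_n|^2y_n,\qquad
y_n(0)=\frac{e^{-n^2/4\sigma_0^2}}{(2\pi\sigma_0^2)^{1/4}}, \tag{2}
$$

with $g>1$ and $\alpha\ne0$. We write $b=g-1$, $D=(g+1)/2$, $S=\sum_n|y_n|^2$ and $\nu=|\alpha|\max_n|y_n|^2$. Since $\dot S\le2bS$, the solution exists for all $t\ge 0$. All its exponential moments stay finite, because it solves a linear equation with bounded couplings and a bounded potential.

Introduce the rescaled quantities

$$
a=\frac1{\sigma_0},\quad x=an,\quad \tau=abt,\quad Y=a^{-1/2}e^{-2iDt}y_n,\quad \beta=\frac\alpha b,\quad \delta=\frac{D}{b\sigma_0}.
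$$

Equation (2) becomes

$$
\partial_\tau Y=i\delta\Delta Y+\hat pY+i\beta|Y|^2Y,\qquad Y_0(x)=(2\pi)^{-1/4}e^{-x^2/4}, \tag{3}
$$

where

$$
\Delta f=\frac{f(x+a)-2f(x)+f(x-a)}{a^2},\qquad \hat pf=\frac{f(x+a)-f(x-a)}{2ia}.
$$

With $\|f\|^2=a\sum_x|f|^2$ we have $S=\|Y\|^2$ and $\sigma_0\nu/b=|\beta|\,\|Y\|_\infty^2$. The value $a=0$ denotes the continuum equation, with $\Delta=\partial_x^2$, $\hat p=-i\partial_x$ and the $L^2$ norm. It is Eq. (19) of Ref. [8] in rescaled form.

A *wide-packet limit* is any sequence of lattices along which $\sigma_0\to\infty$, $\beta$ is fixed, and $\delta$ converges to a finite value, again called $\delta$. Keeping $g$ and $\alpha$ fixed gives $\delta=0$. Letting $g\to1$ at fixed $b\sigma_0$ gives $\delta>0$.

Our main observable is the weighted norm $W_\epsilon(\tau)=\|e^{\epsilon x}Y\|^2$. We label the weight by

$$
\mu(\epsilon)=\int_0^\epsilon\frac{d\epsilon'}{\gamma(\epsilon')^2},\qquad
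\gamma(\epsilon)=\cosh a\epsilon+2\delta\,\frac{\sinh a\epsilon}{a}, \tag{4}
$$

and write $W[\mu,\tau]$ for its value at a point of the $(\mu,\tau)$ plane. In the continuum,

$$
\gamma=1+2\delta\epsilon=\frac1{1-2\delta\mu},\qquad \epsilon=\gamma\mu. \tag{5}
$$

We always take $|\mu|\le\mu_0=1/(1+4\delta)$, using the limiting value of $\delta$. Then $2/3\le\gamma\le2$ and $|\epsilon|\le2$ in the continuum. For small $a$, $\gamma$ also lies between two fixed positive constants. Let

$$
\mathcal T(T)=\{(\mu,\tau):\ \tau\ge0,\ |\mu|\le\mu_0(1-\tau/T)\}.
$$

A *localized solution* on $[0,T)$ is a distributional solution $Y\in C([0,T);L^2)$ of the continuum equation such that, for every $T'<T$:

- $Y$ is bounded for $0\le\tau\le T'$;
- $W$ is bounded on the triangle $\mathcal T(T')$.

The tails thus decay exponentially, at a rate that may shrink to zero at time $T$. Appendix A shows that bounded lattice solutions always converge, along a subsequence, to solutions of this class. The *lifespan* $\tau_*$ of an initial profile is the supremum of the $T$ for which a localized solution exists.

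## III. Dynamical regimes

Set $L=\ln(1/|\beta|)$, and let $Y^{\rm lin}$ denote the solution of Eq. (3) with $\beta=0$.

**Theorem 1 (continuum).** *Let $\beta\neq0$ and $\delta\ge0$. Every nonzero initial profile with $e^{2|x|}Y(x,0)\in L^2$ has a finite lifespan. For the Gaussian, the lifespan $\tau_*(\beta,\delta)$ is positive, and at fixed $\delta$,*

$$
\tau_*=\sqrt{2L}+O\!\left(\frac{\ln L}{\sqrt L}\right)\qquad\text{as }\beta\to0. \tag{6}
$$

**Theorem 2 (lattice).** *Consider Eq. (2) along any wide-packet limit.*

*(a) For every $\beta\neq0$ and every $T>\tau_*(\beta,\delta)$,*

$$
\max_{0\le\tau\le T}\ \sigma_0\nu/b\ \longrightarrow\ \infty .
$$

*(b) Let $L$ be large and $\tau_1=\sqrt{2L-4\ln L}$. Uniformly for $0\le\tau\le\tau_1$,*

$$
\frac{\sigma_0\nu}{b}\le\frac4{L^2},\qquad
\limsup_{\sigma_0\to\infty}\frac{\|Y-Y^{\rm lin}\|_\infty}{\|Y^{\rm lin}\|_\infty}=O(L^{-5/4}).
$$

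The packet is therefore nearly linear until $\tau_1$. Every fixed threshold for $\sigma_0\nu/b$ above $4/L^2$ is then crossed between $\tau_1$ and $\tau_*+o(1)$. The width of this window tends to zero with $\beta$, although its position tends to infinity.

The continuum equation amplifies the wavenumber $k$ at the rate $k$, so a finite lifespan is unsurprising for rough data. The Gaussian, however, has a global linear evolution, and the lattice problem is well posed. The collapse in Theorem 2 is a nonlinear effect.

## IV. Exact properties of wave-packet propagation

Below, $C$ and $c$ denote positive constants that may change from line to line.

### A. Linear limit and weakly nonlinear regime

Write $f=\int\hat f(k)e^{ikx}dk$, so that $\hat Y_0=(2\pi)^{-1/4}\pi^{-1/2}e^{-k^2}$. The linear flow multiplies $\hat Y_0$ by $e^{\tau\lambda(k)}$, where

$$
\lambda(k)=\frac{\sin ak}{a}-2i\delta\,\frac{1-\cos ak}{a^2},\qquad \operatorname{Re}\lambda\le|k|.
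$$

By dominated convergence, $Y^{\rm lin}$ tends to its continuum form uniformly in $x$ and on bounded time intervals. That form satisfies [3,8]

$$
|Y^{\rm lin}|^2=\frac{e^{\tau^2/2}}{\sqrt{2\pi}\,\ell}\exp\left[-\frac{(x-\delta\tau^2)^2}{2\ell^2}\right],\qquad \ell^2=1+\delta^2\tau^2. \tag{7}
$$

**Lemma 1.** *On every lattice, if $z=|\beta|\tau e^{\tau^2/2}\le1/16$, then*

$$
\|Y(\tau)\|_\infty\le2e^{\tau^2/4},\qquad \|Y(\tau)-Y^{\rm lin}(\tau)\|_\infty\le8z\,e^{\tau^2/4}. \tag{8}
$$

*Proof.* Regard Eq. (3) as an equation for all real $x$. The norm $\|f\|_{(r)}=\int e^{r|k|}|\hat f|\,dk$, with $r\ge0$, is submultiplicative and invariant under conjugation, and it dominates $\|f\|_\infty$. The linear flow over a time $s$ maps $\|\cdot\|_{(r+s)}$ to $\|\cdot\|_{(r)}$ with norm at most one.

Consider the Duhamel map on the ball $\sup_{s\le\tau}\|Y(s)\|_{(\tau-s)}\le 2e^{\tau^2/4}$. Its linear term has norm at most

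$$
\|Y_0\|_{(\tau)}\le2(2\pi)^{-1/4}e^{\tau^2/4}<1.3\,e^{\tau^2/4}.
$$

Its cubic term has norm at most $8ze^{\tau^2/4}$ and Lipschitz constant at most $12z\le3/4$. The map is therefore a contraction of the ball, and its fixed point obeys Eq. (8). Restricted to $a\mathbb Z$, the fixed point is a bounded solution of the lattice equation, so it is the lattice solution. ∎

### B. Weighted norms and nonlinear acceleration

The next computation holds for both $a>0$ and $a=0$. In the continuum it is justified by Appendix B. Let $Z$ solve

$$
\partial_\tau Z=i\delta\Delta Z+\hat pZ+E,
$$

and put $w=e^{\epsilon(\tau)x}Z$ and $r=e^{\epsilon(\tau)x}E$. Dots now denote derivatives in $\tau$. Conjugation multiplies the shifts by $\pm a$ by $e^{\mp a\epsilon}$, which gives

$$
\dot w=iHw+Aw+r,\qquad A=\dot\epsilon\,x+\gamma\hat p,\qquad H=\tfrac12\gamma'(\epsilon)\Delta+h(\epsilon).
$$

Here $h$ is a real number, and $A$ and $H$ are symmetric. Since $[x,i\Delta]=2\hat p$ and $[\hat p,\Delta]=0$,

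$$
\dot A+[A,iH]=\ddot\epsilon\,x+2\dot\gamma\,\hat p .
$$

Now let $(\mu(\tau),\tau)$ move along a straight line. By Eq. (4), $\dot\epsilon$ is a constant multiple of $\gamma^2$, so $\ddot\epsilon=2\dot\epsilon\dot\gamma/\gamma$. The right-hand side above is then exactly $(2\dot\gamma/\gamma)A$.

Set $W=\|w\|^2$, $F=\ln W$ and $\bar A=\langle w,Aw\rangle/W$. Differentiating $W$ and $\langle w,Aw\rangle$ gives

$$
\dot F=2\bar A+\frac{2\operatorname{Re}\langle w,r\rangle}{W}, \tag{9}
$$

$$
\gamma^2\frac{d}{d\tau}\frac{\bar A}{\gamma^2}=\frac2W\Big[\|(A-\bar A)w\|^2+\operatorname{Re}\langle(A-\bar A)w,r\rangle\Big]. \tag{10}
$$

**Lemma 2.** *Suppose that $|E|\le m|Z|$ for $0\le\tau\le T$. Along a straight segment running from time $0$ to time $\tau'\le T$, either $W\equiv0$, or $W$ never vanishes and*

$$
W(\tau)\le C\,W(0)^{1-\vartheta}\,W(\tau')^{\vartheta},\qquad \vartheta=\frac{\theta(\tau)}{\theta(\tau')},\quad \theta(\tau)=\int_0^\tau\gamma^2\,ds .
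$$

*The constant depends only on $m$, $T$ and the bounds on $\gamma$.*

*Proof.* Work on an interval where $W>0$, and subtract from $F$ the time integral of the last term of Eq. (9). The resulting function $\tilde F$ satisfies $|\tilde F-F|\le2mT$ and $d\tilde F/d\theta=2\bar A/\gamma^2$. Completing the square in Eq. (10) gives

$$
\frac{d^2\tilde F}{d\theta^2}\ge-\frac{m^2}{\gamma^4}.
$$

So $F$ differs from a convex function of $\theta$ by a bounded amount. It is in particular bounded below, and $W$ cannot vanish at an end of the interval. Convexity then gives the inequality. ∎

For two solutions with $|Y|^2\le M$, the difference $Z$ satisfies the hypothesis with $m=3|\beta|M$. Localized solutions are therefore unique, and a nonzero one never vanishes identically.

In the continuum the nonlinear term can be evaluated exactly. Take $Z=Y$ and $r=i\beta|Y|^2w$. Then $\operatorname{Re}\langle w,r\rangle=\operatorname{Re}\langle xw,r\rangle=0$. Integration by parts gives

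$$
2\operatorname{Re}\langle\hat pw,r\rangle=\beta\int e^{2\epsilon x}|Y|^2\,\partial_x|Y|^2\,dx=-\beta\epsilon\,Q_\epsilon,\qquad Q_\epsilon=\int e^{2\epsilon x}|Y|^4dx .
$$

Let ${\rm Var}_\epsilon$ denote the variance in the normalized state $w$. Equations (9) and (10) become our central identity,

$$
\gamma^2\frac{d}{d\tau}\frac{\dot F}{\gamma^2}=4\,{\rm Var}_\epsilon(A)-2\gamma\beta\epsilon\,\frac{Q_\epsilon}{W_\epsilon}. \tag{11}
$$

At fixed $\epsilon$ it reads

$$
\partial_\tau^2F=4\gamma^2\,{\rm Var}_\epsilon(\hat p)-2\gamma\beta\epsilon\,\frac{Q_\epsilon}{W_\epsilon}. \tag{12}
$$

The center of mass is $X=\frac12\partial_\epsilon F|_{\epsilon=0}$. With $K=\langle Y,\hat pY\rangle/S$, differentiating Eq. (12) at $\epsilon=0$ gives the exact acceleration

$$
\ddot X=8\delta\,{\rm Var}_0(\hat p)-\frac\beta S\int|Y|^4dx+\frac4S\int(x-X)\,|(\hat p-K)Y|^2dx. \tag{13}
$$

For a chirped Gaussian the last term vanishes, and the first two reproduce Eq. (33) of Ref. [8]. The last term is the contribution of the packet's asymmetry, which that ansatz omits.

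The nonlinear term in Eq. (11) is positive when $\beta\epsilon<0$. This selects the rear flank for a focusing nonlinearity and the front flank for a defocusing one. On that flank, self-phase modulation raises the local wavenumber. This raises the gain, which in turn strengthens the modulation.

### C. An upper bound on the amplification

Let $\varsigma=-\operatorname{sgn}\beta$. We need two facts about localized solutions.

The first is a *maximum principle*. On the side $\varsigma\mu\ge0$, Eq. (11) makes $F$ convex in $\theta$ along every segment on which time varies. At fixed time, $F$ is convex in $\epsilon$ by Hölder's inequality. Hence, on any triangle on this side and within the domain of the solution, $W$ is at most its largest value at the three vertices.

The second is the inequality

$$
Q_\epsilon\ge\frac{|\epsilon|\,W_\epsilon^3}{4W_{2\epsilon}}. \tag{14}
$$

By reflection it suffices to prove it for $\epsilon>0$. Define $R$ by $e^{2\epsilon R}=2W_{2\epsilon}/W_\epsilon$. The region $x>R$ contributes at most $e^{-2\epsilon R}W_{2\epsilon}=W_\epsilon/2$ to $W_\epsilon$. The Cauchy–Schwarz inequality on $x<R$ then gives $W_\epsilon^2/4\le Q_\epsilon e^{2\epsilon R}/(2\epsilon)$, which is Eq. (14).

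Combining Eqs. (12) and (14), for $\varsigma\epsilon>0$,

$$
\partial_\tau^2F\ge\frac{\gamma|\beta|\epsilon^2}{2}\,\frac{W_\epsilon^2}{W_{2\epsilon}}. \tag{15}
$$

If $W_{2\epsilon}$ is comparable with $W_\epsilon$, this has the explosive form $\ddot F\gtrsim|\beta|e^F$. The maximum principle provides a time interval on which the two are comparable.

**Proposition 1.** *Let $Y$ be a nonzero localized solution on an interval that extends beyond $T$, and let $B=\max_{|\mu|\le\mu_0}W[\mu,0]$. For $0\le\tau<T$,*

$$
W\!\left[\varsigma\,\frac{\mu_0(T-\tau)}{24T},\,\tau\right]\le\frac1{(T-\tau)^4}\left(BT^4+\frac{2\times10^6\,T^2}{|\beta|\mu_0^2}\right). \tag{16}
$$

*Proof.* Put $\kappa=\mu_0/(24T)$ and $G(\tau)=W[\varsigma\kappa(T-\tau),\tau]$. The continuous function $(T-\tau)^4G(\tau)$ attains its maximum $\Lambda$ over $[0,T]$ at some $s<T$. Write $\rho=T-s$ and $G_s=G(s)$. If $G_s\le B$, then $\Lambda\le BT^4$ and we are done. Assume $G_s>B$, which implies $s>0$.

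Let $s'=s+\rho/2$. Maximality gives $G(s')\le16G_s$. By the maximum principle, $W\le16G_s$ on the triangle with vertices

$$
(0,0),\qquad(\varsigma\mu_0/2,\,0),\qquad(\varsigma\kappa\rho/2,\,s').
$$

At each time in $I=[s,s+\rho/4]$, this triangle contains the range $\kappa\rho/2\le\varsigma\mu\le3\kappa\rho$. Indeed, its outer edge satisfies $\varsigma\mu\ge\frac{\mu_0}{2}(1-\tau/s')\ge\mu_0\rho/(8T)=3\kappa\rho$.

Fix $\mu=\varsigma\kappa\rho$, and let $\epsilon$ be the corresponding weight. Then $|2\delta\mu|\le1/48$, so $\gamma\ge48/49$. By Eq. (5), the weight $2\epsilon$ has the label $2\mu/(1+2\delta\mu)$, which also lies in the above range. Therefore

$$
W_\epsilon\le16G_s,\qquad W_{2\epsilon}\le16G_s\qquad\text{on }I.
$$

The function $F=\ln W_\epsilon$ is convex in time, and $F(0)\le\ln B<F(s)$. Hence $\partial_\tau F\ge0$ and $W_\epsilon\ge G_s$ on $I$. Equation (15) now gives

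$$
\partial_\tau^2F\ge\frac{\gamma^3|\beta|\kappa^2\rho^2G_s}{32}\ge\frac{|\beta|\kappa^2\rho^2G_s}{36}\qquad\text{on }I.
$$

Integrating twice,

$$
\ln16\ge F(s+\rho/4)-F(s)\ge\frac{|\beta|\kappa^2\Lambda}{1152}.
$$

Since $1152\cdot24^2\ln16<2\times10^6$, Eq. (16) follows. ∎

The bound does not involve the maximum amplitude of $Y$. It says that a packet whose weighted norm is much larger than $1/|\beta|$ has little time left.

## V. Characteristic time scales and the non-Hermitian jump

### A. Finite lifespan

Suppose that a nonzero profile has infinite lifespan. By uniqueness, there is one localized solution for all $\tau\ge0$. Apply Eq. (16) with $1/4\le\tau/T\le1/2$ and $\tau\ge1$. We obtain

$$
F\le C\qquad\text{for }\tau\ge1,\quad \mu_0/48\le\varsigma\mu\le\mu_0/32 .
$$

Let $J$ be the corresponding interval of $\epsilon$, and let $J'$ be its middle third. For $\epsilon\in J$, the function $F$ is convex in time and bounded above, so $\partial_\tau F\le0$ for $\tau\ge1$. Its tangent at $\tau=1$ also gives $F\ge-C\tau$, uniformly on $J$.

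The oscillation of $F$ over $J$ is thus at most $C\tau$. Since $F$ is convex in $\epsilon$, its slopes on $J'$ are $O(\tau)$, and

$$
\int_{J'}\partial_\epsilon^2F\,d\epsilon\le C\tau .
$$

We have $\partial_\epsilon^2F=4\,{\rm Var}_\epsilon(x)$. The uncertainty principle and Eq. (12) therefore give $\partial_\tau^2F\ge4\gamma^2/\partial_\epsilon^2F$. By the Cauchy–Schwarz inequality,

$$
\frac d{d\tau}\int_{J'}\partial_\tau F\,d\epsilon\ge\frac c\tau .
$$

The integral tends to $+\infty$, which contradicts $\partial_\tau F\le0$. This proves the first assertion of Theorem 1.

### B. Sharp crossover time

The lattice and the continuum are connected by the following statement, proved in Appendix A.

**Proposition 2.** *Suppose that $\|Y\|_\infty^2\le M$ for $0\le\tau\le T$ along a wide-packet limit. Then a subsequence converges, in $C([0,T'];L^2)$ for every $T'<T$, to a localized solution on $[0,T)$ with initial profile $Y_0$.*

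*Proof of Theorem 2.* If part (a) failed, a subsequence would be bounded up to some $T>\tau_*$. Proposition 2 would then contradict the definition of $\tau_*$.

For part (b), note that $|\beta|e^{\tau_1^2/2}=L^{-2}$. For $\tau\le\tau_1$ we thus have $z=O(L^{-3/2})$ and $\ell=O(L^{1/2})$. Equation (8) gives $|\beta|\,\|Y\|_\infty^2\le4/L^2$. Equations (7) and (8) give the relative error $O(z\ell^{1/2})=O(L^{-5/4})$. ∎

*End of the proof of Theorem 1.* By Lemma 1 and Proposition 2, the Gaussian has a localized solution as long as $z<1/16$, and this solution satisfies Eq. (8). Hence $\tau_*>0$, and for large $L$,

$$
\tau_*>\tau_1=\sqrt{2L}-O(\ln L/\sqrt L).
$$

For the upper bound, set

$$
\tau_2=\tau_1+\frac{8\ln L}{\sqrt L},\qquad T=\tau_2+\frac1{\sqrt L},\qquad \mu=\varsigma\,\frac{\mu_0}{24T\sqrt L}=O(1/L),
$$

and suppose that $\tau_*>T$. Constants here may depend on $\delta$, but not on $L$.

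At time $\tau_1$, consider the interval $|x-\delta\tau_1^2|\le\ell$. There Eqs. (7) and (8) give $|Y|\ge|Y^{\rm lin}|/2$ for large $L$. Also $|\epsilon x|\le C$, because $|x|=O(L)$. Consequently,

$$
F[\mu,\tau_1]\ge\tau_1^2/2-C=L-2\ln L-C .
$$

Since $F[\mu,0]\le C$, convexity in time shows that $\partial_\tau F\ge\sqrt{L/2}\,[1-O(\ln L/L)]$ after $\tau_1$. Thus

$$
F[\mu,\tau_2]\ge L+(4\sqrt2-2)\ln L-C .
$$

On the other hand, Eq. (16) with $T^2=O(L)$ and $(T-\tau_2)^{-4}=L^2$ gives

$$
F[\mu,\tau_2]\le L+3\ln L+C .
$$

As $4\sqrt2-2>3$, these bounds are incompatible for large $L$. Hence $\tau_*\le T$, and Eq. (6) follows. ∎

In the original units, the crossover of a wide packet takes place at

$$
t_*=\frac{\sigma_0}{b}\left[\sqrt{2\ln\frac b{|\alpha|}}+O\!\left(\frac{\ln L}{\sqrt L}\right)\right]. \tag{17}
$$

Unlike Eq. (1), the logarithm contains neither $N$ nor $\sigma_0$. The amplification law behind Eq. (1) predicts that $\sigma_0\nu/b$ stays bounded at every fixed $\tau$, and Theorem 2(a) rules this out.

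The order of limits matters: $\sigma_0\to\infty$ comes before $\beta\to0$. At fixed width, $\nu\le|\alpha|S(0)e^{2bt}$. Reaching a fixed $\nu$ then takes a time at least of order $\ln(1/|\alpha|)$, so no square-root law can hold as $\alpha\to0$.

### C. Comparison with the non-Hermitian jump

Reference [8] estimates the jump time as $\pi^2\sigma_0^2/(4b)$, that is, $\tau\sim\pi^2\sigma_0/4$. This diverges in the wide-packet limit, while $\tau_*$ stays finite. For every $\beta\ne0$, a sufficiently wide packet therefore collapses before that time.

## VI. Conclusions and future challenges

We have shown that the linear-like propagation of a wide packet in the nonlinear HN model ends in a collapse, for both focusing and defocusing nonlinearities. The continuum equation has no nonzero global localized solution. On the lattice, the amplitude becomes arbitrarily large compared with its initial value by the rescaled time $\tau_*+o(1)$. For weak nonlinearity, the onset of nonlinear distortion and the collapse both occur at the time given by Eq. (17).

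Our results stop short of the self-trapped state. Theorem 2 shows that $\nu$ becomes arbitrarily large compared with $b/\sigma_0$. It does not show that $\nu$ reaches the bandwidth $2(g+1)$, and it gives no rate of divergence in $\sigma_0$. The profile of the collapse, the coefficient of the correction in Eq. (6), and the arrest of the collapse by the lattice remain open. The last of these may be related to the growth blockade of Ref. [6].

## Appendix A: Continuum limit

We prove Proposition 2. Constants may depend on $M$, $T$, $\beta$ and the limiting $\delta$, but not on $a$.

*Localization.* Apply Lemma 2 to $Z=Y$, with $m=|\beta|M$. Every point of $\mathcal T(\tau')$ lies on a segment from the base of the triangle to its apex $(0,\tau')$. On the base, the weighted norms of the Gaussian are uniformly bounded. Hence, for $\tau'\le T$,

$$
W\le C\,[1+S(\tau')]\qquad\text{on }\mathcal T(\tau'). \tag{A1}
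$$

*Total norm.* On the two slanted edges of $\mathcal T(\tau')$ we have $|\epsilon|\ge c(\tau'-\tau)$. By Eq. (A1), the part of $S(\tau)$ located at $|x|>R$ is at most $Ce^{-2c(\tau'-\tau)R}[1+S(\tau')]$. Choose $R$ so that this bound equals one. The remaining part is at most $M(2R+a)$, so

$$
1+S(\tau)\le C\,\frac{1+\ln[1+S(\tau')]}{\tau'-\tau}.
$$

Let $\tau$ maximize $(T-\tau)^2[1+S(\tau)]$ over $[0,T]$, and take $\tau'=(\tau+T)/2$. Then $1+S(\tau')\le4[1+S(\tau)]$, and the last inequality gives

$$
(T-\tau)[1+S(\tau)]\le C\sqrt{1+S(\tau)} .
$$

The maximum is therefore bounded independently of $a$. Thus $S(\tau)\le C(T-\tau)^{-2}$ for all $\tau<T$, and $W$ is uniformly bounded on $\mathcal T(T')$ for each $T'<T$.

*Translations.* For $\xi\in a\mathbb Z$, let $Z=Y(\cdot+\xi)-Y$. This is a difference of two solutions, so Lemma 2 applies with $m=3|\beta|M$ and $\mu=0$. We have $\|Z(0)\|\le C|\xi|$ and $\|Z(\tau')\|\le2\sqrt{S(\tau')}$. For fixed $\tau'<T$ it follows that

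$$
\|Z(\tau)\|\le C_{\tau'}\,|\xi|^{1-\tau/\tau'},\qquad 0\le\tau\le\tau'. \tag{A2}
$$

*Passage to the limit.* Extend $Y$ to the real line as a function that is constant on each lattice cell. Equation (A2) then holds for all real $\xi$, with $|\xi|+a$ in place of $|\xi|$. Fix $T'<\tau'<T$. By Eqs. (A1) and (A2) and the Kolmogorov–Riesz criterion, the values $Y(\tau)$, for $\tau\le T'$ and along the sequence, form a precompact subset of $L^2$.

For a smooth compactly supported $\phi$, Eq. (3) bounds $\frac{d}{d\tau}\langle\phi,Y\rangle$ uniformly. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence that converges in $C([0,T'];L^2)$ for every $T'<T$.

The cubic term converges because $|Y|^2\le M$. The difference operators, applied to $\phi$, converge to the derivatives. The limit thus solves the continuum equation and satisfies $|Y|^2\le M$. Fatou's lemma transfers the bounds on $W$, so the limit is a localized solution. ∎

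## Appendix B: Regularity of localized solutions

With $f=i\beta|Y|^2Y$, a localized solution satisfies

$$
\partial_\tau\hat Y=(k-i\delta k^2)\hat Y+\hat f .
$$

Fix $0<s_0<\tau<s_1<T$. Integrate this equation forward from $s_0$ for $k<0$, and backward from $s_1$ for $k>0$. In both cases the propagator over a time $s$ has modulus $e^{-|k|s}$.

We have $|k|^{3/4}e^{-|k|s}\le s^{-3/4}$, which is integrable at $s=0$. So if $Y$ and $f$ are locally bounded in $H^j$ on $(0,T)$, then $Y$ is locally bounded in $H^{j+3/4}$. The hypothesis holds for $j=0$ because $Y$ is bounded, and $H^j$ is an algebra for $j>1/2$. By induction, $Y$ is locally bounded in every Sobolev space. The equation then gives smoothness in time.

At a point of $\mathcal T(T')$ with $\tau>0$, a slightly larger weight is also controlled, because $T'$ can be increased. Interpolating on unit intervals between that weighted $L^2$ bound and the Sobolev bounds shows that $e^{\epsilon x}Y$ and all its derivatives decay exponentially. This justifies the differentiations and integrations by parts of Sec. IV.

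Finally, continuity in $L^2$ and the bound with a larger weight make $W$ continuous up to $\tau=0$ for $|\mu|<\mu_0$. The convexity statements therefore extend to segments that start at $\tau=0$.

## References

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[2] S. Longhi, *Non-Hermitian skin effect and self-acceleration*, arXiv:2206.10836.

[3] H. Li and S. Wan, *Dynamic skin effects in non-Hermitian systems*, arXiv:2205.04804.

[4] Y. He and T. Ozawa, *Anomalous wave-packet dynamics in one-dimensional non-Hermitian lattices*, arXiv:2512.07484.

[5] M. Ezawa, Phys. Rev. B **105**, 125421 (2022).

[6] S. Longhi, *Modulational instability and dynamical growth blockade in the nonlinear Hatano-Nelson model*, arXiv:2501.01226.

[7] B. Yılmaz, C. Yuce, and C. Bulutay, *Destruction of Anderson localization by Kerr nonlinearity in non-Hermitian disordered lattices*, arXiv:2612.03755.

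[8] B. Many Manda and V. Achilleos, *Crossovers from nonlinear wave-packet acceleration to wave-mixing and self-trapping in the Hatano–Nelson model*, arXiv:2604.02263.

[9] D. A. Zezyulin, Y. V. Kartashov, and V. V. Konotop, *Superexponential amplification, power blowup, and solitons sustained by non-Hermitian gauge potentials*, arXiv:2110.14385.

[10] S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. **20**, 207 (1967).

[11] L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega, *Hardy's uncertainty principle, convexity and Schrödinger evolutions*, arXiv:0802.1608.

[12] A. Fernández-Bertolin, *Convexity properties of discrete Schrödinger evolutions and Hardy's uncertainty principle*, arXiv:1506.03717.

[13] P. Jaming, Y. Lyubarskii, E. Malinnikova, and K.-M. Perfekt, *Uniqueness for discrete Schrödinger evolutions*, arXiv:1505.05398.

[14] R. T. Glassey, J. Math. Phys. **18**, 1794 (1977).

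[15] P. Poláčik, P. Quittner, and P. Souplet, Duke Math. J. **139**, 555 (2007).

[16] L. Nirenberg, J. Differential Geom. **6**, 561 (1972).
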